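\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The jump of anisotropic conductivity]{Regularity for the jump of conductivity between two anisotropic phases}
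\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\ddiv(A_+\nabla u^+-A_-\nabla u^-)=0$ for two Dini continuous symmetric matrices that need not be proportional. Under an explicit condition of Cordes type, independent of the dimension, solutions are Lipschitz continuous and every nondegenerate free boundary point is regular. For arbitrary matrices, where this is known to fail, we prove that the exceptional points form a set of Hausdorff dimension less than $n-2$, and that $\nabla u\in L^3_{loc}$. In dimension three every solution is locally in $C^{1/2}\cap W^{1,5}$, however large the ellipticity ratio. No monotonicity formula is used. Lipschitz regularity for arbitrary matrices in dimension three is left open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The model equation}
Let $\Omega\subset\R^n$, $n\geq2$, be a domain. We study weak solutions $u\in W^{1,2}_{loc}(\Omega)$ of
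\begin{equation}\tag{$L$}\label{eq:main}
\ddiv\big(A_+(x)\nabla u^+-A_-(x)\nabla u^-\big)=0\quad\text{in }\Omega,
\end{equation}
where $u^\pm=\max\{\pm u,0\}$. The conductivities $A_\pm$ are symmetric matrices with two properties:
\begin{itemize}
\item $\lambda I\leq A_\pm(x)\leq\lambda^{-1}I$ for some $\lambda>0$;
\item $|A_\pm(x)-A_\pm(y)|\leq\omega(|x-y|)$ for a nondecreasing modulus of continuity $\omega$.
\end{itemize}
We call $\omega$ Dini if $\int_0^1\omega(t)\,dt/t<\infty$. No relation between the two matrices is imposed. To measure their discrepancy, let $\kappa_1(x)\leq\dots\leq\kappa_n(x)$ be the eigenvalues of $A_-(x)^{-1}A_+(x)$, and set
\begin{equation}\label{eq:D}
\cD(x):=\min_{\kappa>0}\sum_{i=1}^n\left(\frac{\kappa_i(x)-\kappa}{\kappa_i(x)+\kappa}\right)^2 .
\end{equation}
Thus $\cD(x)=0$ exactly when $A_+(x)$ is a multiple of $A_-(x)$.

\subsection{Applications}
Equation \eqref{eq:main} describes steady conduction in a material that changes phase at the level $u=0$. If the transition alters the crystal structure, the two conductivities have no reason to be proportional. The equation also governs the limit of two strongly competing species with different anisotropic diffusions \cite{ST}.

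A further source is the Bellman equation for two constant matrices,
\begin{equation}\label{eq:bellman}
\min\{A_+:D^2v,\ A_-:D^2v\}=0 .
\end{equation}
Its solutions belong to $C^2\cap W^{3,2}_{loc}$, and $u=(A_--A_+):D^2v$ solves \eqref{eq:main}; see \cite{BE} and \cite[Section 2]{AM}. Consequences for $v$ are given in Corollary \ref{cor:bellman}.

\subsection{Methodology and approach}
We prove three results. In this description $\omega$ is Dini.

The first holds for every pair $A_\pm$ (Theorems \ref{thm:singular} and \ref{thm:sobolev}). There is $\delta=\delta(n,\lambda)>0$ such that the free boundary is a $C^1$ hypersurface near all nondegenerate points outside a set of Hausdorff dimension at most $n-2-\delta$. Outside the same set $u$ is pointwise Lipschitz, and $\nabla u\in L^{3+\delta}_{loc}$. Moreover, the measure $\mu=\ddiv(A_+\nabla u^+)$ gives mass $O(r^{1+\delta})$ to the $r$-neighborhood of the whole singular set. The proof rests on an estimate, for constant matrices, of
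\[
\int|\nabla u|\,\Big|\nabla\frac{\nabla u}{|\nabla u|}\Big|^2 .
\]
A ball in which $u$ is far from every two-plane solution uses up a share of this integral, so there cannot be many such balls. The resulting count is stable under perturbation of the coefficients.

The second result (Theorem \ref{thm:lip}) says that if $\cD\leq1/36$ on the free boundary, then $u$ is locally Lipschitz and the exceptional set is empty. It comes from a Liouville theorem, proved by expanding in Hermite polynomials around one of the regular points supplied by the first result. In no dimension $n\geq4$ can $1/36$ be replaced by $5$ (Proposition \ref{prop:sharp}).

The third result (Theorem \ref{thm:3d}) concerns $n=3$, and more generally the case $\kappa_2=\kappa_{n-1}$. Every solution is then locally in $C^\beta\cap W^{1,5}$ with $\beta>1/2$. Here we compare the product $u^+(x)u^-(y)$ with a particular norm of $x-y$, which is adapted to both operators at once.

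\subsection{Relation to existing literature}
Kim, Lee and Shahgholian \cite{KLS} treated the case $\cD\equiv0$ with a monotonicity formula of Alt--Caffarelli--Friedman type. They proved Lipschitz regularity for Dini coefficients, and smoothness of the nondegenerate free boundary for H\"older coefficients. Finer results for proportional conductivities are in \cite{KLS2,K}. The paper \cite{KLS} asks which matrices allow Lipschitz regularity, and whether that regularity is needed for smoothness of the free boundary. Theorem \ref{thm:lip} contains its Lipschitz theorem, and Theorem \ref{thm:singular} shows that its $\mu$-almost everywhere smoothness holds without any Lipschitz bound.

For arbitrary constant matrices, Andersson and Mikayelyan \cite{AM} proved that the free boundary is smooth near $\mu$-almost every point; see \cite{GS} for a related analysis of two-phase elliptic measure. Caffarelli, De Silva and Savin \cite{CDS} proved Lipschitz regularity in the plane by topological arguments. Soave and Terracini \cite{ST} found an anisotropic monotonicity formula, which gives a H\"older exponent depending on the matrices. Recently Fern\'andez-Real \cite{F} constructed, for each $\sigma\in(0,1)$, constant matrices and a $\sigma$-homogeneous solution in $\R^4$. Hence for $n\geq4$ no H\"older exponent, and no integrability exponent above $4$ for $\nabla u$, is valid for all $\lambda$. We know of no earlier bound on the dimension of the non-Lipschitz set, and of no earlier exponent independent of $\lambda$ for $n=3$.

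Whether all solutions are Lipschitz when $n=3$ is stated as open in \cite{F}, and we do not settle it. We show only that a counterexample would be $C^{1/2}$, would be pointwise Lipschitz outside a set of dimension less than one, and would need $\cD>1/36$. We also do not know the best integrability exponent valid for all $n$ and $\lambda$. It lies between $3$ and $4$.

Several of our tools adapt known ideas. The improvement of flatness follows the linearization method of \cite{DFS}; compare \cite{AM,CDS,KLS}. The computation in Proposition \ref{prop:energy} is the one behind the $BV$ estimates of Vol'pert and Hudjaev \cite{VH}, and a similar integrand occurs in \cite{SZ}. Bounding a singular set by a curvature integral, in the absence of a monotonicity formula, goes back to \cite{SSA}. The quantity \eqref{eq:D} is modeled on the condition of Cordes \cite{C}. The two-point argument combines doubling of variables \cite{IL} with the reflection coupling \cite{LR}.

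\subsection{Organization of the paper}
Section \ref{sec:flat} treats flat free boundaries. Section \ref{sec:energy} contains the energy estimate, and Section \ref{sec:singular} applies it to the singular set. Lipschitz regularity is proved in Section \ref{sec:lip}. Section \ref{sec:3d} deals with dimension three, using the two-point inequality of Appendix \ref{sec:app}.

Unless more is indicated, constants depend only on $n$ and $\lambda$; we write $C_\omega$ if they also depend on $\omega$. Matrices carry the Hilbert--Schmidt norm, and $A:B=\operatorname{tr}(AB)$. We put
\[
L_\pm:=\ddiv(A_\pm\nabla\,\cdot\,),\qquad M(z,r):=\sup_{B_r(z)}|u| .
\]
A set is $r$-separated if its points are at mutual distance at least $r$.

\section{Preliminaries and Flat Free Boundaries}\label{sec:flat}

A solution of \eqref{eq:main} solves a linear equation with the measurable matrix $A_+\chi_{\{u>0\}}+A_-\chi_{\{u\leq0\}}$. It is therefore locally H\"older continuous, and the inequalities of Caccioppoli and Harnack apply \cite[Chapter 8]{GT}. By the strong maximum principle, the free boundary is
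\[
\Gamma:=\p\{u>0\}\cap\Omega=\p\{u<0\}\cap\Omega .
\]
Since $u^+$ is a subsolution of the linear equation, $\mu:=L_+u^+=L_-u^-$ is a nonnegative measure supported on $\Gamma$. Caccioppoli's inequality gives
\begin{equation}\label{eq:mu}
\mu(B_{2r}(z))\leq Cr^{n-2}M(z,4r).
\end{equation}
If $\omega$ is Dini, $r\leq1$, and $u$ has no zero in $B_r(x)\subset\Omega$, then $u$ is $C^1$ there and (see e.g.\ \cite{DK})
\begin{equation}\label{eq:dini}
|\nabla u(x)|\leq C_\omega M(x,r)/r .
\end{equation}

We often use the following compactness property. If $u_j$ are locally uniformly bounded solutions whose coefficients converge locally uniformly, then a subsequence converges locally uniformly to a solution of the limit equation. Indeed, $u_j^\pm$ also converge weakly in $W^{1,2}_{loc}$.

The class of equations \eqref{eq:main} is preserved by linear changes of variables, and by the substitution
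\begin{equation}\label{eq:subst}
(u,A_+,A_-)\longmapsto(u^+-\kappa^{-1}u^-,\,A_+,\,\kappa A_-),\qquad\kappa>0\text{ constant}.
\end{equation}

\begin{definition}
For $z\in\Omega$ and $p\in\R^n\setminus\{0\}$, with $\nu=p/|p|$, the \emph{two-plane solution} $P^z_p$ is
\[
P_p^z(x):=\frac{(p\cdot(x-z))^+}{A_+(z)\nu\cdot\nu}-\frac{(p\cdot(x-z))^-}{A_-(z)\nu\cdot\nu}.
\]
We write $P_p=P^0_p$. A point $z\in\Gamma$ is \emph{regular} if $u(x)=P^z_p(x)+o(|x-z|)$ for some $p\neq0$. The regular points form the set $\cR$, and $\Sigma:=\Gamma\setminus\cR$ is the \emph{singular set}. A point $z\in\Gamma$ is \emph{nondegenerate} if $\limsup_{r\to0}M(z,r)/r>0$.
\end{definition}

Since $u$ need not be Lipschitz, we must improve flatness without a gradient bound. We do so by adding to $A_\pm$ constant antisymmetric matrices, which leave the equation unchanged.

\begin{lemma}\label{lem:improve}
Given $\alpha\in(0,1)$, there are $\theta\in(0,\frac12)$ and $\e_1,C_1>0$, depending on $n,\lambda,\alpha$, with the following property. Let $u$ solve \eqref{eq:main} in $B_1$ with $u(0)=0$. Suppose that $|p|=1$, $0<\e\leq\e_1$ and
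\[
\sup_{B_1}|u-P_p|\leq\e,\qquad\sup_{B_1}|A_\pm-A_\pm(0)|\leq\e_1\e .
\]
Then there is $q$ with $|q-p|\leq C_1\e$ and $\sup_{B_\theta}|u-P_q|\leq\theta^{1+\alpha}\e|q|$.
\end{lemma}

\begin{proof}
Rotate so that $p=e_n$. Put $a_\pm=A_\pm(0)e_n\cdot e_n$ and $b_\pm=A_\pm(0)e_n/a_\pm-e_n$, so that $b_\pm\perp e_n$. Define
\[
w=a_+u^+-a_-u^-,\qquad \tilde A_\pm=A_\pm/a_\pm+e_nb_\pm^{T}-b_\pm e_n^{T}.
\]
Let $\tilde A=\tilde A_+$ on $\{u>0\}$ and $\tilde A=\tilde A_-$ elsewhere. Then $\ddiv(\tilde A\nabla w)=0$ and $\tilde A_\pm(0)e_n=e_n$. Hence $\psi=(w-x_n)/\e$ satisfies $\psi(0)=0$, $|\psi|\leq1/\lambda$ and
\[
\ddiv(\tilde A\nabla\psi)=\ddiv F,\qquad F=(e_n-\tilde Ae_n)/\e,\qquad|F|\leq\e_1/\lambda .
\]

Suppose the lemma fails along a sequence $\e_1\to0$, with $\theta$ and $C_1$ as chosen below. By \cite[Theorem 8.24]{GT} and Caccioppoli's inequality, a subsequence of the $\psi$ converges locally uniformly and weakly in $W^{1,2}_{loc}$ to some $\psi_0$. We may assume that the $A_\pm(0)$ converge too. Since $u$ has the sign of $x_n$ for $|x_n|>\e/\lambda$, the limit solves $\ddiv(\tilde A_0\nabla\psi_0)=0$, where $\tilde A_0$ is constant in each half space $\{\pm x_n>0\}$.

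All tangential derivatives of $\psi_0$ solve the same equation, so they are locally bounded. Thus the trace of $\psi_0$ on $\{x_n=0\}$ is smooth, and by Schauder theory $\psi_0$ is smooth up to this plane from both sides, with bounds depending on $n,\lambda$. The conormal derivatives $\p_n\psi_0+2b_\pm\cdot\nabla\psi_0$ agree on the plane. Consequently, for some $\xi\in\R^n$ with $|\xi|\leq C$,
\[
|\psi_0-\ell|\leq C|x|^2\ \text{ in }B_{1/2},\qquad\ell(x):=\xi\cdot x-2(b_\pm\cdot\xi)x_n\ \text{ for }\pm x_n\geq0 .
\]
Let $q=e_n+\e\xi$. Then $A_\pm(0)q\cdot q/|q|^2=a_\pm(1+2\e\, b_\pm\cdot\xi+O(\e^2))$, so $(a_+P_q^+-a_-P_q^--x_n)/\e\to\ell$ uniformly in $B_1$. It follows that $\sup_{B_\theta}|u-P_q|\leq(C\theta^2+o(1))\e$. This is a contradiction if $C_1=C$ and $C\theta^2\leq\frac12\theta^{1+\alpha}$.
\end{proof}

\begin{proposition}\label{prop:flat}
There are $\e_0\in(0,\lambda/2)$ and $\eta_0>0$, depending on $n,\lambda$, with the following property. Suppose that $\overline{B_r(z)}\subset\Omega$, $\int_0^{2r}\omega(t)\,dt/t\leq\eta_0$, and
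\begin{equation}\label{eq:flat}
u(z)=0,\qquad\sup_{B_r(z)}|u-P^z_p|<\e_0|p|r\quad\text{for some }p\neq0 .
\end{equation}
Then there is $p_z$ with $|p_z-p|\leq|p|/10$ such that
\begin{equation}\label{eq:expansion}
|u(x)-P^z_{p_z}(x)|\leq|p|\,|x-z|\,\sigma(|x-z|/r)\quad\text{in }B_r(z).
\end{equation}
Here $\sigma\leq C$ is nondecreasing, is determined by $n,\lambda,\omega,r$, and satisfies $\sigma(0+)=0$. If $\omega(t)=O(t^\gamma)$ with $\gamma\in(0,1)$, we may take $\sigma(t)=O(t^\gamma)$. In particular, $z\in\cR$ and
\begin{equation}\label{eq:linear}
M(z,s)/s\leq CM(z,r)/r\quad\text{for }0<s\leq r .
\end{equation}
\end{proposition}

\begin{proof}
Use Lemma \ref{lem:improve} with $\alpha=1/2$, and set
\[
h_0=\max\{\e_0,\omega(r)/\e_1\},\qquad h_{k+1}=\max\{\theta^\alpha h_k,\ \omega(\theta^{k+1}r)/\e_1\}.
\]
Then $\sum h_k\leq C(\e_0+\eta_0)$, which is as small as we wish. By induction and scaling we find $p_0=p,p_1,p_2,\dots$ with
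\[
\sup_{B_{\theta^kr}(z)}|u-P^z_{p_k}|\leq h_k|p_k|\theta^kr,\qquad|p_{k+1}-p_k|\leq C_1h_k|p_k| .
\]
Thus $p_k\to p_z$ with $|p_z-p|\leq|p|/10$. As $|P^z_q(x)-P^z_{q'}(x)|\leq C|q-q'||x-z|$, we get \eqref{eq:expansion} with $\sigma(t)=C\sum_{j\geq k}h_j$ for $\theta^{k+1}<t\leq\theta^k$. Inequality \eqref{eq:linear} follows because $M(z,r)\geq\lambda|p|r/2$.

If $\omega(t)=O(t^\gamma)$, fix $\alpha\in(\gamma,1)$. After a number of steps independent of $u$ and $z$, the smallness required for this $\alpha$ holds. Restarting the iteration there gives $h_k=O(\theta^{k\gamma})$.
\end{proof}

\begin{definition}
We say that $u$ is \emph{flat in} $B_r(z)\Subset\Omega$ if \eqref{eq:flat} holds.
\end{definition}

The inequality in \eqref{eq:flat} is strict. Hence flatness persists, with the same $p$, under small uniform changes of $u$ and $A_\pm$, and when $z$ is moved to a nearby zero.

\begin{corollary}\label{cor:regular}
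If $\omega$ is Dini, then $\cR$ is relatively open in $\Gamma$ and is a $C^1$ hypersurface. It is $C^{1,\gamma}$ if $\omega(t)=O(t^\gamma)$, $0<\gamma<1$.
\end{corollary}

\begin{proof}
Let $z_0\in\cR$. Then \eqref{eq:flat} holds for some small $r$ and some $p$, first at $z_0$ and hence at all zeros $z$ near $z_0$. By \eqref{eq:expansion}, $u(x)$ has the sign of $p_z\cdot(x-z)$ whenever
\[
|p_z\cdot(x-z)|>C|p|\,|x-z|\,\sigma(|x-z|/r).
\]
Since $|p_z-p|\leq|p|/10$, the zero set near $z_0$ is a Lipschitz graph in the direction $p$. The graph function has at each point a first order expansion with the uniform remainder $Ct\,\sigma(Ct/r)$ at distance $t$. This gives the stated regularity.
\end{proof}

\section{An Energy Estimate for the Level Surfaces}\label{sec:energy}

In this section $A_\pm$ are constant. Define
\[
E(u):=|\nabla u|\,|\nabla\nu|^2,\quad\nu=\frac{\nabla u}{|\nabla u|},\qquad\text{on }\{u\neq0,\ \nabla u\neq0\},
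\]
and $E(u):=0$ elsewhere.

\begin{proposition}\label{prop:energy}
If $u$ solves \eqref{eq:main} in $B_4$, then $\int_{B_2}E(u)\leq C\sup_{B_4}|u|$.
\end{proposition}

\begin{proof}
With $A_0=\frac12(A_++A_-)$ and $B=\frac12(A_+-A_-)$, the equation reads
\[
A_0:D^2u+B:D^2|u|=0 .
\]
We first smooth the nonlinearity. The Fourier multiplier $T$ with symbol $(B\xi\cdot\xi)/(A_0\xi\cdot\xi)$ has norm at most $k=\frac{1-\lambda^2}{1+\lambda^2}<1$ on $L^2(\R^n)$. Let $U=\chi u$, where $\chi\in C_c^\infty(B_4)$ equals $1$ on $B_3$, and let $\phi_\e(s)=\sqrt{s^2+\e^2}-\e$. By the contraction principle there is $u_\e\in L^2(\R^n)$ with
\[
u_\e+T\phi_\e(u_\e)=U+T|U| .
\]
We have $(1-k)\norm{u_\e-U}_{L^2}\leq\norm{\phi_\e(U)-|U|}_{L^2}\to0$. Comparing $u_\e$ with its translates gives
\begin{equation}\label{eq:H1}
\norm{\nabla u_\e}_{L^2}\leq\tfrac{2}{1-k}\norm{\nabla U}_{L^2}\leq C\sup_{B_4}|u| .
\end{equation}
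Applying $A_0:D^2$, we find that $v=u_\e$ solves
\begin{equation}\label{eq:reg}
A_0:D^2v+B:D^2\phi_\e(v)=\ddiv(a\nabla v)=0\quad\text{in }B_3,
\end{equation}
where $a=A_0+\phi_\e'(v)B$ is a convex combination of $A_+$ and $A_-$. By the De Giorgi and Schauder estimates, $u_\e$ is smooth in $B_3$, and $u_\e\to u$ locally uniformly in $B_3$ and in $C^2_{loc}(B_3\cap\{u\neq0\})$.

Differentiating \eqref{eq:reg} gives $\p_{ij}(a_{ij}v_l)=0$ for each $l$, with summation over repeated indices. For $F=(|\nabla v|^2+\tau^2)^{1/2}$ the chain rule then yields
\[
\p_{ij}(a_{ij}F)=a_{ij}\,\frac{F^2v_{li}v_{lj}-(v_lv_{li})(v_mv_{mj})}{F^3}+\frac{\tau^2}{F}\,\p_{ij}a_{ij}.
\]
The first term on the right is nonnegative. Where $\nabla v\ne0$, it tends as $\tau\to0$ to $|\nabla v|\,a_{ij}\p_i\nu\cdot\p_j\nu$, with $\nu=\nabla v/|\nabla v|$. The second term tends to zero locally uniformly, because $\tau^2/F\leq\tau$ and $\e$ is fixed. Test with a nonnegative $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$. By Fatou's lemma,
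\[
\lambda\int_{B_2}E(u_\e)\leq\int|\nabla u_\e|\;a:D^2\zeta\leq C\norm{\nabla u_\e}_{L^2}.
\]
Now let $\e\to0$, and use \eqref{eq:H1} and Fatou's lemma again.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $u\not\equiv0$ solve \eqref{eq:main} in $B_8$, with $u(0)=0$ and $E(u)\equiv0$. Then $u=P_p$ for some $p\neq0$.
\end{lemma}

\begin{proof}
In a component $G$ of $\{u\neq0\}$, $u$ is analytic and not constant. Near a noncritical point $\nu$ is constant, so $u$ depends on one variable and, by the equation, is affine. Hence $|u|$ equals an affine function $\ell$ in all of $G$. The set $G$ is open and relatively closed in the cap $B_8\cap\{\ell>0\}$, so it equals this cap.

A cap containing $x$ contains half of $B_{8-|x|}(x)$. Therefore only finitely many components meet a given compact subset of $B_8$. A point of the nonempty set $\Gamma$ thus lies on the flat faces of a positive and of a negative cap. Being disjoint, these two caps are complementary. So $u=c_+(x\cdot\nu)^+-c_-(x\cdot\nu)^-$ with $c_\pm>0$, and the equation gives $c_+A_+\nu\cdot\nu=c_-A_-\nu\cdot\nu$.
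\end{proof}

\begin{lemma}\label{lem:cost}
For each $\tau>0$ there is $c_\tau>0$, depending also on $n,\lambda$, with the following property. If $u$ solves \eqref{eq:main} in $B_8$, $u(0)=0$, and $u$ is not flat in $B_1$, then
\[
M(0,4)\leq\tau M(0,8)+\frac1{c_\tau}\int_WE(u),\qquad W:=\{x:B_{c_\tau}(x)\subset B_8\cap\{u\neq0\}\}.
\]
\end{lemma}

\begin{proof}
Otherwise there are solutions $u_j$ violating the inequality with $c_\tau=1/j$, and normalized by $\sup_{B_8}|u_j|=1$. Then $\sup_{B_4}|u_j|>\tau$ and $\int_{W_j}E(u_j)\leq1/j$. Along a subsequence the matrices converge and $u_j\to u\not\equiv0$, locally uniformly and in $C^2_{loc}(\{u\neq0\})$. Each compact subset of $\{u\neq0,\nabla u\neq0\}$ eventually lies in $W_j$, so $E(u)\equiv0$. By Lemma \ref{lem:rigid}, $u_j$ is flat in $B_1$ for large $j$, a contradiction.
\end{proof}

The set $W$ stays away from the zeros of $u$. Different scales therefore draw on essentially disjoint parts of the energy, which gives the factor $1/J$ below.

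\begin{lemma}\label{lem:count}
Let $u$ solve \eqref{eq:main} in $B_4$, let $J\geq1$ be an integer, and put $\rho=2^{-J}$. Let $S\subset\overline{B_1}$ be a $\rho$-separated set of zeros such that $u$ is not flat in $B_s(z)$ for any $z\in S$ and $s\in[\rho,1]$. Then
\[
\rho^{n-3}\sum_{z\in S}M(z,4\rho)\leq\frac CJ\,M(0,4).
\]
\end{lemma}

\begin{proof}
For $1\leq j\leq J$ let $s_j=2^{-j}$, choose a maximal $s_j$-separated subset $S^j$ of $S$, and put
\[
N_j=s_j^{n-3}\sum_{z\in S^j}M(z,4s_j).
\]
Note that $S^J=S$. We claim that, for some $C_0\geq1$,
\begin{equation}\label{eq:carleson}
N_1+\dots+N_J\leq C_0M(0,4).
\end{equation}
Clearly $N_j\leq CM(0,4)$ for $j\leq2$. For $j\geq3$ and $z\in S^j$, Lemma \ref{lem:cost} gives after scaling
\[
s_j^{n-3}M(z,4s_j)\leq\tau s_j^{n-3}M(z,8s_j)+\frac1{c_\tau}\int_{W(z,j)}E(u).
\]
Here $W(z,j)\subset B_{8s_j}(z)\subset B_2$, and $c_\tau s_j\leq\dist(x,\{u=0\})<8s_j$ for $x\in W(z,j)$. Hence the sets $W(z,j)$, over all $j$ and $z$, have overlap bounded in terms of $n$ and $c_\tau$.

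Each $z\in S^j$ lies within $s_{j-2}$ of some $z'\in S^{j-2}$, and then $B_{8s_j}(z)\subset B_{4s_{j-2}}(z')$. Each $z'$ serves at most $9^n$ points $z$. Summing, we obtain
\[
\sum_{j=3}^JN_j\leq C\tau\sum_{j=1}^JN_j+C_\tau\int_{B_2}E(u).
\]
Choosing $\tau$ small and using Proposition \ref{prop:energy} proves \eqref{eq:carleson}.

In particular $N_J\leq C_0M(0,4)$. For $j<J$ and $z'\in S^j$, apply this last inequality to $u(z'+s_j\,\cdot)$ and the rescaled set $S\cap B_{s_j}(z')$, with $J-j$ in place of $J$. Summing over $z'$ gives $N_J\leq C_0N_j$. By \eqref{eq:carleson}, $JN_J\leq C_0^2M(0,4)$.
\end{proof}

\section{The Singular Set for Arbitrary Conductivities}\label{sec:singular}

We return to variable coefficients. For $\beta>0$ let
\[
\Sigma_\beta:=\Big\{z\in\Sigma:\limsup_{r\to0}r^{-\beta}M(z,r)>0\Big\}.
\]
Thus $\Sigma_1$ is the set of nondegenerate singular points. At every $z\in\Omega\setminus\Sigma_1$ we have $u(x)-u(z)=O(|x-z|)$, provided $\omega$ is Dini.

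\begin{theorem}\label{thm:singular}
There is $\delta=\delta(n,\lambda)>0$ such that the following holds for every solution of \eqref{eq:main} with a Dini modulus $\omega$.
\begin{enumerate}[(i)]
\item $\Sigma$ is closed in $\Omega$, and $\Gamma\setminus\Sigma$ is a $C^1$ hypersurface. It is $C^{1,\gamma}$ if $A_\pm\in C^\gamma$, $0<\gamma<1$.
\item For compact $K\subset\Omega$ we have $\mu(\{x:\dist(x,\Sigma\cap K)<r\})=O(r^{1+\delta})$ as $r\to0$. In particular, $\mu(\Sigma)=0$.
\item $\Sigma_\beta$ has Hausdorff dimension at most $n-3+\beta-\delta$, and is empty if this number is negative. In particular,
\[
\dim_{\cH}\Sigma_1\leq n-2-\delta .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sobolev}
Under the same assumptions, $u\in W^{1,3+\delta}_{loc}(\Omega)$. If $u\in C^\alpha_{loc}(\Omega)$, $0<\alpha<1$, then $u\in W^{1,q}_{loc}(\Omega)$ for $1\leq q<(3+\delta-\alpha)/(1-\alpha)$. If $n=2$, then $u$ is locally Lipschitz.
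\end{theorem}

The last assertion recovers, by a different method, the planar theorem of \cite{CDS} for our equation. We first transfer Lemma \ref{lem:count} to variable coefficients.

\begin{lemma}\label{lem:step}
There are $\rho\in(0,\frac14]$ and $\eta_1>0$, depending on $n,\lambda$, with the following property. Let $u$ solve \eqref{eq:main} in $B_4$, where $|A_\pm-A_\pm(0)|\leq\eta_1$, and let $S$ be as in Lemma \ref{lem:count}. Then
\[
\rho^{n-3}\sum_{z\in S}M(z,4\rho)\leq\tfrac12M(0,4).
\]
\end{lemma}

\begin{proof}
Fix $J\geq2$ with $C/J\leq1/4$ in Lemma \ref{lem:count}, and let $\rho=2^{-J}$. Suppose the claim fails along a sequence with $\eta_1\to0$ and $M(0,4)=1$. The sets $S$ have bounded cardinality. So we may assume that they converge point by point, and that the solutions converge to a solution with constant coefficients. The limit set is $\rho$-separated, and failure of flatness passes to the limit. For the limit the left side is at least $1/2$, which contradicts Lemma \ref{lem:count}.
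\end{proof}

Our statements are local. After a translation, a dilation and a multiplication, we may therefore assume that
\begin{equation}\label{eq:normal}
u\text{ solves \eqref{eq:main} in }B_4,\quad|u|\leq1,\quad\omega(4)\leq\eta_1,\quad\int_0^2\frac{\omega(t)}t\,dt\leq\eta_0 .
\end{equation}
For $0<r\leq1$ let
\[
S_r:=\{z\in\overline{B_1}:u(z)=0,\ u\text{ is not flat in }B_s(z)\text{ for any }s\in[r,1]\}.
\]
These sets shrink as $r$ decreases. By Proposition \ref{prop:flat} they all contain $\Sigma\cap\overline{B_1}$. Put $r_k=\rho^k$ and define $\delta$ by $\rho^\delta=1/2$. Let $T_0=\{0\}$, and for $k\geq1$ let $T_k$ be a maximal $r_k$-separated subset of $S_{r_k}$.

\begin{proposition}\label{prop:packing}
Assume \eqref{eq:normal}. Then for all $k\geq0$,
\begin{equation}\label{eq:packing}
r_k^{n-3}\sum_{z\in T_k}M(z,4r_k)\leq r_k^\delta .
\end{equation}
Moreover, for each $x\in B_{1/4}$ with $u(x)\neq0$ there are $k\geq0$ and $z\in T_k$ such that
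\begin{equation}\label{eq:grad}
|x-z|\leq2r_k,\qquad|\nabla u(x)|\leq C_\omega M(z,4r_k)/r_k .
\end{equation}
\end{proposition}

\begin{proof}
Every point of $T_{k+1}$ lies in $\overline{B_{r_k}(z)}$ for some $z\in T_k$. Apply Lemma \ref{lem:step} to each $u(z+r_k\,\cdot)$, $z\in T_k$, and sum. This shows that the left side of \eqref{eq:packing} is at least halved when $k$ increases by one. For $k=0$ it is at most $1$.

For \eqref{eq:grad}, let $d=\dist(x,\{u=0\})$. If $d\geq1/2$, take $k=0$ and use \eqref{eq:dini}. Otherwise let $y\in B_1$ be a nearest zero, so that $|\nabla u(x)|\leq C_\omega M(y,2d)/d$. Let $k\geq1$ be the largest integer with $r_k\geq2d$ and $y\in S_{r_k}$, and let $k=0$ if there is none. We claim that
\[
M(y,2d)/d\leq CM(y,r_k)/r_k .
\]
This is clear if $r_{k+1}<2d$. If $r_{k+1}\geq2d$, then $y\notin S_{r_{k+1}}$. So $u$ is flat in $B_s(y)$ for some $s\in[r_{k+1},r_k]$, and the claim follows from \eqref{eq:linear}. Finally, choose $z\in T_k$ with $|y-z|\leq r_k$.
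\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Part (i) is Corollary \ref{cor:regular}. Assume \eqref{eq:normal}. The $r_k$-neighborhood of $\Sigma\cap\overline{B_1}$ is covered by the balls $B_{2r_k}(z)$, $z\in T_k$. By \eqref{eq:mu} and \eqref{eq:packing}, its $\mu$-measure is at most $Cr_k^{1+\delta}$. This proves (ii).

For (iii), put $m=n-3+\beta-\delta$. For $l=1,2,\dots$ let
\[
T_{k,l}=\{z\in T_k:M(z,4r_k)\geq r_k^\beta/l\}.
\]
By \eqref{eq:packing}, $\#T_{k,l}\leq l\,r_k^{-m}$. Let $X_l$ be the set of points that belong to $\bigcup_{z\in T_{k,l}}B_{r_k}(z)$ for infinitely many $k$. Then $\Sigma_\beta\cap\overline{B_1}\subset\bigcup_lX_l$. If $m<0$, each $X_l$ is empty. Otherwise $\cH^s(X_l)=0$ for every $s>m$, because $\sum_kr_k^{s-m}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sobolev}]
Assume \eqref{eq:normal}. If $u\in C^\alpha_{loc}$, then $M(z,4r_k)\leq Kr_k^\alpha$ for some $K$, all $k$ and all $z\in T_k$. Since $\nabla u=0$ almost everywhere on $\{u=0\}$, Proposition \ref{prop:packing} gives
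\[
\int_{B_{1/4}}|\nabla u|^q\leq C_\omega^q\sum_k\sum_{z\in T_k}r_k^{n-q}M(z,4r_k)^q\leq C_\omega^qK^{q-1}\sum_kr_k^{3+\delta-q+\alpha(q-1)} .
\]
The series converges in the stated range of $q$. That range contains $3+\delta$ for every $\alpha>0$, and De Giorgi's theorem provides some $\alpha>0$. If $n=2$, then \eqref{eq:packing} gives $M(z,4r_k)\leq r_k$, and \eqref{eq:grad} bounds the gradient.
\end{proof}

\begin{remark}
In Theorem \ref{thm:singular}, $\delta$ cannot be taken independent of $\lambda$. In the plane let $A_+=\diag(1,\e^2)$, $A_-=\diag(\e^2,1)$ and $\beta=\pi/(2\arctan(1/\e))$. Define $u=\operatorname{Re}(|x_1|+ix_2/\e)^\beta$ for $|x_2|\leq|x_1|$, and extend it by $u(x_2,x_1)=-u(x_1,x_2)$. The fluxes across the diagonals match by symmetry, so $u$ solves \eqref{eq:main}. Here $\Sigma=\{0\}$ and $\mu(B_r)=r^\beta\mu(B_1)$, while $\beta\to1$ as $\e\to0$. Adding dummy variables gives examples in all dimensions.
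\end{remark}

\section{Lipschitz Regularity of Solutions}\label{sec:lip}

We begin by classifying entire solutions.

\begin{lemma}\label{lem:liouville}
Let $A_\pm$ be constant with $\cD\leq1/36$. Let $u\not\equiv0$ solve \eqref{eq:main} in $\R^n$, with $u(0)=0$ and $u(x)=O(|x|^{4/3})$ at infinity. Then $u=P_p$ for some $p\neq0$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:subst} with the optimal $\kappa$ in \eqref{eq:D}, and change variables so that $A_++A_-=2I$. Both operations preserve the class of two-plane solutions. Now $A_\pm=I\pm B$, where $B$ has eigenvalues $(\kappa_i-\kappa)/(\kappa_i+\kappa)$. Thus
\[
\Delta u+B:D^2|u|=0,\qquad|B|\leq1/6 .
\]
We have $\mu\neq0$, since otherwise $u^+$ and $u^-$ would vanish by the strong maximum principle. By Theorem \ref{thm:singular}(ii) there is a regular point. Translate it to the origin, and let $P$ be the two-plane solution there. It suffices to show that $u=P$.

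Put $f=u-P$ and $g=|u|-|P|$. By Proposition \ref{prop:flat} with $\gamma=1/2$ and the growth assumption, for some $K$,
\[
\Delta f+B:D^2g=0,\qquad|g|\leq|f|\leq K\min\{|x|^{3/2},|x|^{4/3}\}.
\]
Let $\varphi$ be the standard Gaussian density on $\R^n$, let $s=\sqrt2\in(\frac43,\frac32)$, and set
\[
F(t,x)=e^{-st}f(e^tx),\qquad G(t,x)=e^{-st}g(e^tx).
\]
In the norm of $L^2(\R\times\R^n,\,dt\,\varphi\,dx)$ we have $\norm G\leq\norm F<\infty$. In the sense of distributions,
\begin{equation}\label{eq:OU}
\p_tF=(x\cdot\nabla-\Delta-s)F-B:D^2G .
\end{equation}

Let $H_k$ be the span of the Hermite polynomials of degree $k$. These spaces decompose $L^2(\varphi\,dx)$ orthogonally, and $x\cdot\nabla-\Delta$ acts on $H_k$ as multiplication by $k$. Each $\p_i$ maps $H_{k+1}$ to $H_k$, and its adjoint maps $H_k$ to $H_{k+1}$. Also $\int|\nabla h|^2\varphi=k\int h^2\varphi$ for $h\in H_k$.

Denote by $F_k,G_k$ the projections of $F,G$ on $H_k$. We may test \eqref{eq:OU} against $h\varphi$ with $h\in H_k$, because $F$ and $G$ grow polynomially in $x$. This gives
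\[
\p_tF_k=(k-s)F_k-B:D^2G_{k+2}.
\]
Hence $F_k\in W^{1,2}(\R;H_k)$, and so $\p_tF_k$ is orthogonal to $F_k$ in $L^2(dt\,\varphi\,dx)$. Therefore
\[
|k-s|\,\norm{F_k}\leq\norm{B:D^2G_{k+2}}\leq|B|\sqrt{(k+1)(k+2)}\,\norm{G_{k+2}}.
\]
The largest value of $\sqrt{(k+1)(k+2)}/|k-\sqrt2|$ over integers $k\geq0$ is $\sqrt6+\sqrt{12}$, attained at $k=1$ and $k=2$. Summing squares, we get
\[
\norm F\leq\frac{\sqrt6+\sqrt{12}}{6}\,\norm F .
\]
Since $\sqrt6+\sqrt{12}<6$, we conclude that $f\equiv0$.
\end{proof}

\begin{lemma}\label{lem:growth}
Assume \eqref{eq:normal}, and let $\cD\leq1/36$ on $\Gamma$. Then $M(z,r)\leq C_\omega r^{4/3}$ for all $0<r\leq1$ and $z\in S_r$.
\end{lemma}

\begin{proof}
Otherwise there are solutions $u_j$, radii $t_j$ and points $z_j\in S_{t_j}$ with $M(z_j,t_j)\geq jt_j^{4/3}$. Let $s_j$ be the largest $s\in[t_j,1]$ with $M(z_j,s)\geq js^{4/3}$. Then $s_j\to0$. For $j\geq2$, the function $v_j(x)=u_j(z_j+s_jx)/(js_j^{4/3})$ satisfies
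\[
v_j(0)=0,\qquad\sup_{B_1}|v_j|=1,\qquad\sup_{B_R}|v_j|\leq R^{4/3}\quad(1\leq R\leq1/s_j).
\]
A subsequence converges to a nonzero entire solution with constant coefficients. These satisfy $\cD\leq1/36$, because $B_{s_j}(z_j)$ meets the free boundary of $u_j$. By Lemma \ref{lem:liouville} the limit is some $P_p$. Thus $u_j$ is flat in $B_{s_j}(z_j)$ for large $j$, which contradicts $z_j\in S_{t_j}$.
\end{proof}

\begin{theorem}\label{thm:lip}
Let $\omega$ be Dini, let $u$ solve \eqref{eq:main} in $\Omega$, and suppose that $\cD\leq1/36$ on $\Gamma$. Then $u\in W^{1,\infty}_{loc}(\Omega)$. For $\Omega'\Subset\Omega$ and $d=\min\{1,\dist(\Omega',\p\Omega)\}$,
\[
\norm{\nabla u}_{L^\infty(\Omega')}\leq C_\omega\,d^{-\frac n2-1}\norm u_{L^2(\Omega)}.
\]
At every $z\in\Sigma$ we have $u(x)=O(|x-z|^{4/3})$. Consequently, the nondegenerate points form a relatively open subset of $\Gamma$, which is a $C^1$ hypersurface, and is $C^{1,\gamma}$ if $A_\pm\in C^\gamma$, $0<\gamma<1$.
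\end{theorem}

\begin{proof}
Assume first \eqref{eq:normal}. For $k\geq1$ we have $T_k\subset S_{4r_k}$. So Lemma \ref{lem:growth} and \eqref{eq:grad} give $|\nabla u|\leq C_\omega$ almost everywhere in $B_{1/4}$. The lemma also gives the decay at singular points. Hence the nondegenerate points are exactly the regular ones, and Corollary \ref{cor:regular} applies.

In general, \eqref{eq:normal} is achieved by rescaling a ball of radius $c_\omega d\leq d/2$ about a point of $\Omega'$. In such a ball $|u|\leq Cd^{-n/2}\norm u_{L^2(\Omega)}$ by local boundedness.
\end{proof}

The next statement shows that the sum over all eigenvalues in \eqref{eq:D} cannot be replaced by a maximum, if the threshold is to be independent of $n$. The example is the symmetric cone of \cite{F}, placed in higher dimensions.

\begin{proposition}\label{prop:sharp}
For every $n\geq4$ there are constant matrices with $\cD\leq5$ for which \eqref{eq:main} has a solution that is not locally Lipschitz. As $n\to\infty$, they can be chosen with $\kappa_n/\kappa_1=1+O(n^{-1/2})$.
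\end{proposition}

\begin{proof}
A dummy variable with eigenvalue $\kappa$ does not increase $\cD$, so we may take $n=2k$. For $n=4$ we always have $\cD<4$, and the example of \cite{F} applies.

Let $n\geq6$, $b=\sqrt{5/n}$ and $A_\pm=\diag((1\pm b)I_k,(1\mp b)I_k)$. Then $\cD\leq nb^2=5$. The map $A_+^{-1/2}$ turns $L_+$ into the Laplacian. It turns the cone $\{|x|>|y|\}\subset\R^k\times\R^k$ into the cone over the region $\{t>-b\}$ of the unit sphere, where $t=|x|^2-|y|^2$.

On the sphere $|\nabla t|\leq2$, and $\{t>0\}$ has half of the measure. Testing with $\min\{1,(1+t/b)^+\}$ shows that the first Dirichlet eigenvalue of the region is at most $4/b^2<n-1$. Hence there is a positive solution $U$ of $L_+U=0$ in $\{|x|>|y|\}$, which vanishes on the boundary, depends only on $|x|$ and $|y|$, and is homogeneous of a degree in $(0,1)$.

Extend $U$ by zero. The measure $L_+U$ is carried by $\{|x|=|y|\}$ and is invariant under $O(k)\times O(k)$, hence also under the exchange of $x$ and $y$. So $U(x,y)-U(y,x)$ solves \eqref{eq:main}.
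\end{proof}

\section{Analysis in Dimension Three}\label{sec:3d}

In this section $n\geq3$ and
\begin{equation}\label{eq:middle}
\kappa_2(x)=\kappa_{n-1}(x)\quad\text{for all }x .
\end{equation}
This is no restriction when $n=3$. In higher dimensions it leaves the two extreme eigenvalues free.

\begin{lemma}\label{lem:half}
Let $A_\pm$ be constant and satisfy \eqref{eq:middle}. Let $u$ solve \eqref{eq:main} in $\R^n$, and suppose that for some $K$,
\[
|u(x)-u(y)|\leq K\max\{1,|x-y|^{1/2}\}\quad\text{for all }x,y .
\]
Then $u$ is constant.
\end{lemma}

\begin{proof}
In this proof constants may depend on $u$. Apply \eqref{eq:subst} with $\kappa=\kappa_2$, and diagonalize both matrices by a change of variables. Each of them then exceeds their entrywise minimum in at most one entry. A further change of variables turns this minimum into the identity, so that
\[
A_+=I+aa^T,\qquad A_-=I+bb^T
\]
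for some $a,b\in\R^n$. These operations only change $K$, and after multiplying $u$ by a constant we have $K=1$. Let $N$ be the norm \eqref{eq:N}.

\emph{Step 1: an extremal pair.} Set
\[
\Lambda=\sup_{x\neq y}\frac{(u(x)-1)^+\,(-u(y)-1)^+}{N(x-y)} .
\]
If the numerator is positive, then $|x-y|>4$ and each factor is at most $|x-y|^{1/2}$. Thus $\Lambda<\infty$. If $\Lambda=0$, then $u$ is bounded on one side, and is constant by Harnack's inequality.

Suppose that $\Lambda>0$, and take a maximizing sequence $(x_j,y_j)$. Let $R_j=|x_j-y_j|>4$. The solutions $R_j^{-1/2}u(x_j+R_j\,\cdot)$ take values in $(0,1]$ at the origin, so they are locally uniformly bounded. Along a subsequence they converge to a solution $U$, and $R_j^{-1/2}\to t\geq0$. The functions $f=(U-t)^+$ and $g=(-U-t)^+$ satisfy
\begin{equation}\label{eq:fg}
f(x)g(y)\leq\Lambda N(x-y)\quad\text{for all }x,y,
\end{equation}
with equality at $x=0$ and some $y=y_0$ with $|y_0|=1$. Also $|U(x)-U(y)|\leq\max\{t,|x-y|^{1/2}\}$, which implies
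\begin{equation}\label{eq:gbound}
g(y)\leq|x-y|^{1/2}\quad\text{whenever }f(x)>0 .
\end{equation}

\emph{Step 2: equality propagates.} Let $G$ be the component of $\{f>0\}$ containing $0$. For $x\in G$ put
\[
w(x)=\inf\{N(x-y)/g(y):g(y)>0\}.
\]
By \eqref{eq:gbound} the quotient tends to infinity as $|y|\to\infty$. It also does so as $y$ approaches $\p\{g>0\}$, and both limits are locally uniform in $x\in G$. So the infimum is attained, and $w$ is positive and continuous.

Suppose that a $C^2$ function $\phi$ touches $w$ from below at $x_1$, and let $y_1$ be a minimizer for $x_1$. Then $\phi(x)g(y)\leq N(x-y)$ near $(x_1,y_1)$, with equality at that point. Since $L_-g=0$ near $y_1$, Proposition \ref{prop:twopoint} gives $L_+\phi(x_1)\leq0$. Thus $w$ is a viscosity supersolution, that is, it is $L_+$-superharmonic in $G$.

Now $L_+f=0$ in $G$, and $\Lambda w-f\geq0$ vanishes at the origin. By the strong maximum principle, $f=\Lambda w$ in $G$.

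\emph{Step 3: a contradiction at $\p G$.} By Step 2, for each $x\in G$ equality holds in \eqref{eq:fg} for some $y$ with $g(y)>0$. Then \eqref{eq:gbound} gives $|x-y|\leq Cf(x)^2$. By \eqref{eq:fg}, $f(y+s(x-y))\leq sf(x)$ for $s>0$, with equality at $s=1$. Hence $\nabla f(x)\cdot(x-y)=f(x)$, and therefore
\[
|\nabla(f^2)|\geq2c>0\quad\text{in }G .
\]
For $x_1\in G$ and $r>0$, consider $f^2-c|x-x_1|$ on $\overline G\cap\overline{B_r(x_1)}$. Its maximum is positive, so it is not attained on $\p G$. By the gradient bound it is not attained in $G\cap B_r(x_1)$. Consequently
\begin{equation}\label{eq:sqrt}
\sup_{G\cap\overline{B_r(x_1)}}f^2\geq cr .
\end{equation}
On the other hand, the largest ball centered at $y_0$ and disjoint from $G$ touches $\p G$ at some point $x^*$. The usual exterior ball barrier gives $f(x)\leq C|x-x^*|$ for $x\in G$ near $x^*$. This contradicts \eqref{eq:sqrt} for small $r$ and $x_1\in G\cap B_r(x^*)$.
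\end{proof}

\begin{theorem}\label{thm:3d}
Let $n=3$, or more generally assume \eqref{eq:middle}. There is $\beta=\beta(n,\lambda)>1/2$ such that every solution of \eqref{eq:main} belongs to $C^\beta_{loc}(\Omega)$, for any modulus $\omega$. If $\omega$ is Dini, then also $u\in W^{1,5}_{loc}(\Omega)$.
\end{theorem}

\begin{proof}
The second assertion follows from the first and Theorem \ref{thm:sobolev} with $\alpha=1/2$. For the first we use a blowup in the manner of \cite{S}.

Suppose that no such $\beta$ exists, and put $\beta_j=\frac12+\frac1j$, $j\geq5$. Then there are solutions $u_j$ in $B_1$, with moduli $\omega_j$, such that $|u_j|\leq1$ and $u_j\notin C^{\beta_j}_{loc}(B_1)$. With $d(x)=1-|x|$, let
\[
\Theta_j(\tau)=\sup_{|x-y|<d(x)}\frac{|u_j(x)-u_j(y)|}{\max\{|x-y|/d(x),\tau\}^{\beta_j}} .
\]
This is finite for $\tau>0$, and tends to infinity as $\tau\to0$. Given $\tau_j$, write $\Theta_j=\Theta_j(\tau_j)$ and choose $x_j,y_j$ for which the quotient is at least $\Theta_j/2$. Then $t_j=\max\{|x_j-y_j|/d(x_j),\tau_j\}$ satisfies $t_j^{\beta_j}\leq4/\Theta_j$. We may therefore take $\tau_j$ so small that $jt_j+\omega_j(jt_j)\leq1/j$.

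The solutions $v_j(x)=u_j(x_j+t_jd(x_j)x)/(\Theta_jt_j^{\beta_j})$ satisfy
\[
|v_j(x)-v_j(y)|\leq\max\{1,2|x-y|\}^{\beta_j}\ \text{ in }B_j,\qquad\operatorname*{osc}_{B_1}v_j\geq\tfrac12 .
\]
Along a subsequence their coefficients converge to constant matrices satisfying \eqref{eq:middle}. If $v_j(0)$ has a bounded subsequence, a limit of the $v_j$ contradicts Lemma \ref{lem:half}. Otherwise $v_j$ has one sign on any fixed ball for large $j$. Then a subsequence of $v_j-v_j(0)$ converges to a nonconstant entire solution, of sublinear growth, of a linear equation with constant coefficients. This contradicts Liouville's theorem.
\end{proof}

\begin{corollary}\label{cor:bellman}
Every solution $v$ of \eqref{eq:bellman} belongs to $W^{3,3+\delta}_{loc}$. If $n=3$, or if \eqref{eq:middle} holds, then $v\in C^{2,\beta}_{loc}\cap W^{3,5}_{loc}$ for some $\beta>1/2$. If $\cD\leq1/36$, then $v\in W^{3,q}_{loc}$ for all $q<\infty$.
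\end{corollary}

\begin{proof}
The solution $u=(A_--A_+):D^2v$ of \eqref{eq:main} satisfies $A_-:D^2v=u^+$. Combine Theorems \ref{thm:sobolev}, \ref{thm:3d} and \ref{thm:lip} with the Calder\'on--Zygmund and Schauder estimates for this linear equation.
\end{proof}

\appendix

\section{A Two-Point Inequality}\label{sec:app}

Fix $a,b\in\R^n$, and let $L_+=\Delta+(a\cdot\nabla)^2$ and $L_-=\Delta+(b\cdot\nabla)^2$. For $(Z,s,t)\in\R^n\times\R\times\R$ put
\[
\pi(Z,s,t)=Z+\frac{s+t}2\,a+\frac{s-t}2\,b,\qquad\tilde N(Z,s,t)=|(Z,s)|+|(Z,t)| .
\]
Since $\tilde N$ is a norm and $\pi$ maps onto $\R^n$, the formula
\begin{equation}\label{eq:N}
N(h):=\min\{\tilde N(Z,s,t):\pi(Z,s,t)=h\}
\end{equation}
defines a norm on $\R^n$.

\begin{proposition}\label{prop:twopoint}
Let $\phi$ and $g$ be positive $C^2$ functions near $x_0$ and $y_0$ respectively. Suppose that $\phi(x)g(y)\leq N(x-y)$ near $(x_0,y_0)$, with equality at that point. Then
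\[
g(y_0)\,L_+\phi(x_0)+\phi(x_0)\,L_-g(y_0)\leq0 .
\]
\end{proposition}

\begin{proof}
Let $(Z,s,t)$ be a minimizer in \eqref{eq:N} for $h=x_0-y_0$. Put $\rho_1=|(Z,s)|$ and $\rho_2=|(Z,t)|$, so that $\phi(x_0)g(y_0)=\rho_1+\rho_2$. Replacing $b$ by $-b$ exchanges $s$ and $t$, and changes neither $N$ nor $L_-$. We may thus assume that $\rho_1>0$. Write vectors of $\R^n\times\R$ as $X=(X',X_0)$, and let $e=(Z,s)/\rho_1$.

\emph{First order conditions.} Translating $x$ and $y$ together gives
\[
\xi:=g(y_0)\nabla\phi(x_0)=-\phi(x_0)\nabla g(y_0).
\]
Varying $x$ alone shows that the linear functional $\xi\cdot\pi$ is a subgradient of $\tilde N$ at $(Z,s,t)$. Hence there is $d\in\R^{n+1}$ with $|d|\leq1$, equal to $(Z,t)/\rho_2$ if $\rho_2>0$, such that this functional is given by the vector $(e'+d',e_0,d_0)$. Since $a=\pi(0,1,1)$ and $b=\pi(0,1,-1)$, we get
\begin{equation}\label{eq:first}
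(\xi,\xi\cdot a)=e+d,\qquad(\xi,\xi\cdot b)=e+\bar d,\qquad\bar d:=(d',-d_0).
\end{equation}

\emph{The coupling.} For $X\in\R^{n+1}$ let $Y=X-2(X\cdot e)e$ be its reflection, and set
\[
\Phi(X)=\phi(x_0+X'+X_0a),\qquad G(X)=g(y_0+Y'+Y_0b).
\]
Then $\Delta\Phi(0)=L_+\phi(x_0)$ and $\Delta G(0)=L_-g(y_0)$. The difference of the two arguments is
\[
\pi(Z+X'-Y',\ s+X_0-Y_0,\ t+X_0+Y_0).
\]
Therefore, for small $X$,
\[
\Phi(X)G(X)\leq\Psi(X):=\rho_1+2X\cdot e+|(Z,t)+TX|,
\]
with equality at $X=0$. Here
\[
TX=2(X\cdot e)\,(e',0)+2(X\cdot m)\,(0,1),\qquad m=(0,1)-e_0e .
\]
It follows that $\Delta(\Phi G)(0)\leq\Delta\Psi(0)$, provided $\Psi$ is smooth near $0$. It remains to check this smoothness, and that $2\nabla\Phi\cdot\nabla G\geq\Delta\Psi$ at $0$.

By \eqref{eq:first}, $(\rho_1+\rho_2)\,\nabla\Phi(0)\cdot\nabla G(0)$ equals
\begin{align*}
Q&:=(e+d)\cdot\big(e-\bar d+2(e\cdot\bar d)e\big)\\
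&\phantom{:}=1+2e'\cdot d'-|d'|^2+d_0^2+2(e'\cdot d')^2-2e_0^2d_0^2 .
\end{align*}

If $Z=0$, then $e'=0$, $e_0^2=1$ and $m=0$. So $T=0$, $\Psi$ is affine, and $Q=1-|d|^2\geq0$, as required.

If $Z\neq0$, then $\rho_2>0$ and $\Psi$ is smooth near $0$. Put $\sigma_i=|Z|/\rho_i$. We have $e'\cdot d'=\sigma_1\sigma_2$, $|d'|=\sigma_2$, $e_0^2=1-\sigma_1^2$ and $d_0^2=1-\sigma_2^2$. Substituting,
\[
Q=2\sigma_1(\sigma_1+\sigma_2)=2\sigma_1^2\,\frac{\rho_1+\rho_2}{\rho_2},\qquad\text{so}\qquad2\nabla\Phi(0)\cdot\nabla G(0)=\frac{4\sigma_1^2}{\rho_2}.
\]
Also $m\perp e$ and $|m|=|e'|=\sigma_1$. Thus $TT^T$ is $4\sigma_1^2$ times the orthogonal projection onto the plane spanned by $(Z,0)$ and $(0,1)$. This plane contains the unit vector $d$, whence
\[
\Delta\Psi(0)=TT^T:\frac{I-dd^T}{\rho_2}=\frac{4\sigma_1^2}{\rho_2}.
\]
The two quantities are equal, which completes the proof.
\end{proof}

\end{document}
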